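\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\Diff}{{\rm Diff}^1(D,\partial D)}

\title{Braid Cocycles, Polygons\\ and Topological Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Gambaudo and P\'ecou deduced from Yomdin's theorem that the braid traced
by $n$ typical orbits of a $C^\infty$-diffeomorphism of the disk grows at
a rate bounded by the topological entropy. We give a short proof from the
definition of entropy, by replacing curves with polygons. It requires only
$C^1$ regularity, and the bound is uniform over all $n$-tuples of orbits.

\section{Introduction}

The way in which orbits of a surface diffeomorphism wind around one
another forces a certain amount of entropy. For periodic orbits this is a
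theorem of Bowen \cite{Bowen}: the entropy is at least the growth rate of
the action on the fundamental group of their complement. Gambaudo and
P\'ecou \cite{GP} attached a braid cocycle to arbitrary orbits in the disk,
and extended Bowen's inequality to orbits which are typical for invariant
measures (Theorem 4 of \cite{GP}).

Their proof bounds word length by Euclidean length at recurrence times. It
then bounds the growth of Euclidean length by Yomdin's theorem
\cite{Yomdin}, which needs $C^\infty$ maps and rests on semialgebraic
reparametrization. Later entropy bounds for braid cocycles
\cite{BM,Brandenbursky} also go through Yomdin's theorem, as does a related
bound for invariant Cantor sets \cite{BCW}.

\bigskip

In this paper we count the edges of a polygon in the homotopy class of a
curve, and never estimate the length of the curve. In section 2 we recall
the cocycle and its description by words.

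\noindent Section 3 contains the argument. A $C^1$-diffeomorphism maps a
short segment into the round disk whose diameter joins the images of the
endpoints. If these images lie in one cell of the rectangular grid through
the punctures, the interior of this disk contains no puncture, and the
curve can be straightened. There are only $(n+1)^2$ cells, however close
the punctures come to each other.

\noindent In section 4 we obtain a uniform bound for $C^1$-diffeomorphisms,
which to our knowledge is new, and the theorem of Gambaudo and P\'ecou
follows.

\noindent Two devices are borrowed. Shortening a curve along a chain of
dynamical balls goes back to Manning \cite{Manning} and Bowen \cite{Bowen}.
Making the loss per step independent of the map, and then removing it by
passing to an iterate, is the scheme of Yomdin's proof \cite{Yomdin}. None
of the results of these papers is used.

\section{Braids and Words}

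\subsection{The cocycle}

Let $D$ be the closed unit disk and $\Diff$ the group of its
$C^1$-diffeomorphisms which are the identity near $\partial D$. We extend
these maps by the identity to the square $S=[-2,2]^2$. This changes neither
their entropy nor the braids below. Loops are based at the upper left corner
of $S$, and homotopies of paths fix the endpoints. Maps act on $n$-tuples
coordinatewise, and we use the same letter for a tuple and for the set of
its points.

Fix equally spaced points $Q=(q_1,\dots,q_n)$, from left to right, inside
the horizontal diameter of $D$. The group $\pi_1(S\setminus Q)$ is free on
the standard generators $x_1,\dots,x_n$, and $L$ denotes word length in this
basis. The braid group $B_n$ acts on it on the right \cite{Birman}. The
generator $\sigma_i$ acts by
\begin{equation}\label{artin}
x_i\mapsto x_ix_{i+1}x_i^{-1},\qquad x_{i+1}\mapsto x_i,\qquad
x_j\mapsto x_j\quad(j\neq i,i+1).
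\end{equation}
As in \cite{GP}, we measure a braid $b$ by
$$\theta_2(b)=\max_{1\le i\le n}\log L(x_ib).$$
Substituting words into words shows that
$0\le\theta_2(bc)\le\theta_2(b)+\theta_2(c)$. Another choice of basis would
change $\theta_2$ by a bounded amount, and so would not affect growth rates.

Let $\Omega$ be the open subset of $D^n$ consisting of those $P$ for which
the {\it straight motion} $(1-t)Q+tP$, $0\le t\le1$, has no collision. Let
$\phi\in\Diff$, and suppose that $P$ and $\phi(P)$ are in $\Omega$. The braid
$\beta(P;\phi)$ is obtained by moving straight from $Q$ to $P$, following an
isotopy from the identity to $\phi$ fixed on the boundary, and moving
straight from $\phi(P)$ back to $Q$. It is locally constant in $P$. Where
the terms are defined, it satisfies
$$\beta(P;\phi^{N+N'})=\beta(P;\phi^N)\,\beta(\phi^N(P);\phi^{N'}).$$

Dragging loops along the straight motion gives an isomorphism
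$T_P:\pi_1(S\setminus Q)\to\pi_1(S\setminus P)$. The action of a braid is
also given by dragging loops, so that
\begin{equation}\label{action}
w\,\beta(P;\phi)=T_{\phi(P)}^{-1}\,\phi_*\,T_P(w).
\end{equation}

\subsection{Reading words on polygons}

Suppose that the points of $P$ have distinct abscissas. Join each of them
to the bottom of $S$ by a vertical {\it cut}. The group
$\pi_1(S\setminus P)$ has a basis dual to the cuts, in which the word of a
loop is read from its successive crossings. Let $L_P$ be the word length in
this basis. For $P=Q$ the basis is $x_1,\dots,x_n$. We need two facts.

\begin{enumerate}
\item[(a)] {\it Each generator is represented by a polygon with $5$ edges.}
Follow the top of $S$ to the point above the puncture, go around a thin
triangle with this apex which encloses the puncture, and return along the
top.
\item[(b)] {\it A polygonal loop with $M$ edges has $L_P\le nM$.} After a
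small displacement of the vertices, each edge crosses each cut at most once.
\end{enumerate}

Let $a_i$ be the abscissa of the $i$-th point of $P$, and identify $q_i$
with its abscissa. Call $P$ {\it generic} if the numbers
$\kappa_{ij}=(a_j-a_i)/(q_j-q_i)$, $i<j$, are nonzero and pairwise distinct.
This excludes finitely many hyperplanes. Put $s=n(n-1)/2$.

\begin{lem}\label{transport}
If $P\in\Omega$ is generic, then for all $w\in\pi_1(S\setminus Q)$:
$$3^{-s}L(w)\le L_P(T_Pw)\le 3^sL(w).$$
\end{lem}

\begin{proof}
During the straight motion, the abscissas of the $i$-th and $j$-th points
differ by $(q_j-q_i)(1-t+t\kappa_{ij})$. Hence their order changes at most
$s$ times, at distinct instants. Between these instants the dual basis is
carried along by the motion. At each of them one point passes above its
neighbor, and the basis changes by a substitution (\ref{artin}) or its
inverse. Both replace a letter by at most three letters.
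\end{proof}

\section{Polygons and Dynamics}

\subsection{Straightening a short segment}

The horizontal and vertical lines through a set $P$ of $n$ interior points
divide $S$ into at most $(n+1)^2$ closed rectangles, the {\it cells} of $P$.

\begin{lem}\label{step}
For every $C^1$-diffeomorphism $f$ of $S$ there is $\epsilon>0$ with the
following property. Let $P$ be a finite set of interior points, and let
$[x,y]\subset S\setminus P$ be a segment of length at most $\epsilon$. If
$f(x)$ and $f(y)$ lie in one cell of $f(P)$, then the segment $[f(x),f(y)]$
avoids $f(P)$ and is homotopic to $f([x,y])$ in $S\setminus f(P)$.
\end{lem}

\begin{proof}
The continuous function
$(z,z',\xi)\mapsto\langle df(z)\xi,df(z')\xi\rangle$, where $z,z'\in S$ and
$|\xi|=1$, is positive for $z=z'$. By compactness, there is $\epsilon>0$
such that it is positive for $|z-z'|\le\epsilon$.

We may assume $x\ne y$. Put $u=f(x)$, $v=f(y)$ and
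$$U=\{z\in S:\ \langle z-u,\,v-z\rangle>0\}.$$
This is the part of $S$ inside the open disk with diameter $[u,v]$. The path
$c(t)=f(x+t(y-x))$ satisfies, for $0<t<1$,
$$\langle c(t)-u,\,v-c(t)\rangle
=\int_0^t\!\!\int_t^1\langle c'(t_1),c'(t_2)\rangle\,dt_2\,dt_1>0,$$
so $c(t)\in U$.

Now let $p\in f(P)$. Since $u$ and $v$ lie in one cell, neither coordinate of
$p$ is strictly between the corresponding coordinates of $u$ and $v$. Both
terms of the scalar product $\langle p-u,\,v-p\rangle$ are therefore
nonpositive, and $p\notin U$. Thus the convex set $U\cup\{u,v\}$ avoids
$f(P)$, and it contains both paths.
\end{proof}

\subsection{Iteration}

Let $\phi\in\Diff$. Denote by $r(N,\epsilon)$ the least number of closed
sets $A$ needed to cover $S$, subject to
${\rm diam}\,\phi^j(A)\le\epsilon$ for $0\le j<N$. The topological entropy
of $\phi$ is (see \cite{Walters})
\begin{equation}\label{entropy}
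h(\phi)=\sup_{\epsilon>0}\ \limsup_{N\to\infty}\frac1N\log r(N,\epsilon).
\end{equation}

\begin{prop}\label{polygon}
For every $m\ge1$ there is $\epsilon>0$ with the following property. For
every set $P$ of $n$ points of $D$, every segment $I\subset S\setminus P$ and
every $N\ge1$, the path $\phi^N(I)$ is homotopic in $S\setminus\phi^N(P)$ to
a polygonal path with at most
$$M=(n+1)^{2\lceil N/m\rceil}\,r(N,\epsilon)$$
edges.
\end{prop}

\begin{proof}
Choose $\epsilon$ so that Lemma \ref{step} holds for $\phi,\dots,\phi^m$.
Put $k=\lceil N/m\rceil$, and $N_j=\min(jm,N)$ for $0\le j\le k$. Fix a cover
of $S$ realizing $r(N,\epsilon)$, and consider the sets
$$E=I\cap A\cap\phi^{-N_1}(R_1)\cap\dots\cap\phi^{-N_k}(R_k),$$
where $A$ belongs to this cover and $R_j$ is a cell of $\phi^{N_j}(P)$. They
are closed, they cover $I$, and there are at most $M$ of them.

Let $x$ and $y$ lie in one set $E$, and put
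$\tau_j=[\phi^{N_j}(x),\phi^{N_j}(y)]$. We claim that $\tau_j$ avoids
$\phi^{N_j}(P)$ and is homotopic to $\phi^{N_j}([x,y])$ in
$S\setminus\phi^{N_j}(P)$. This is clear for $j=0$. Suppose it holds for
some $j<k$, and put $f=\phi^{N_{j+1}-N_j}$. The segment $\tau_j$ has length
at most $\epsilon$ because $x,y\in A$, and $f$ sends its endpoints into
$R_{j+1}$. By Lemma \ref{step}, $f(\tau_j)$ is homotopic to $\tau_{j+1}$ in
$S\setminus\phi^{N_{j+1}}(P)$. The claim follows by induction.

Write $I=[a,b]$. Since $I$ is connected and the finitely many sets $E$ are
closed, there is a chain $E_1,\dots,E_\ell$ of these sets with $a\in E_1$,
$b\in E_\ell$ and $E_i\cap E_{i+1}\neq\emptyset$. A shortest chain has no
repetition, so we may take $\ell\le M$. Put $z_0=a$ and $z_\ell=b$, and choose
$z_i\in E_i\cap E_{i+1}$ for $0<i<\ell$. The path $I$ is homotopic, within
$I$, to the concatenation of the segments $[z_{i-1},z_i]$. Applying the claim
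with $j=k$ to each of them, we see that $\phi^N(I)$ is homotopic to the
polygonal path with vertices $\phi^N(z_0),\dots,\phi^N(z_\ell)$.
\end{proof}

\section{The entropy bound}

\subsection{Arbitrary orbits}

\begin{thm}\label{main}
Let $\phi\in\Diff$ and $n\ge1$. For $N\ge1$, let $K_N$ be the supremum of
$\theta_2(\beta(P;\phi^N))$ over all $n$-tuples $P$ for which this braid is
defined. Then every $K_N$ is finite, and
$$\limsup_{N\to\infty}\frac{K_N}{N}\le h(\phi).$$
\end{thm}

\begin{proof}
Fix $m$ and $N$, and take $\epsilon$ and $M$ from Proposition \ref{polygon}.
The braid $\beta(P;\phi^N)$ is locally constant in $P$, and the generic
tuples are open and dense. We may therefore assume that $P$ and
$P'=\phi^N(P)$ are both generic.

By Lemma \ref{transport} and (a), the class $T_Px_i$ is represented by a
polygon with at most $5\cdot3^s$ edges. Applying Proposition \ref{polygon} to
each edge, we represent $\phi^N_*T_Px_i$ by a polygon in $S\setminus P'$ with
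at most $5\cdot3^sM$ edges. By (\ref{action}), Lemma \ref{transport} and (b),
$$L(x_i\beta(P;\phi^N))\le3^s\,L_{P'}(\phi^N_*T_Px_i)\le 5n\,9^sM.$$
Hence
$$K_N\le\log(5n\,9^s)+2\lceil N/m\rceil\log(n+1)+\log r(N,\epsilon).$$
Since $\epsilon$ does not depend on $N$, (\ref{entropy}) gives
$$\limsup_{N\to\infty}\frac{K_N}{N}\le h(\phi)+\frac{2\log(n+1)}{m}.$$
Let $m$ go to infinity.
\end{proof}

\subsection{Invariant measures}

Probability measures $\lambda_1,\dots,\lambda_n$ on $D$ are called
{\it coherent} in \cite{GP} if $\Omega$ has full measure for
$\lambda=\lambda_1\times\dots\times\lambda_n$. The next statement is
Theorem 4 of \cite{GP}, with $C^1$ in place of $C^\infty$.

\begin{cor}
Let $\phi\in\Diff$ preserve the coherent probability measures
$\lambda_1,\dots,\lambda_n$. For $\lambda$-a.e.\ $P$, the limit
$$\Theta^{(2)}(P;\phi)=\lim_{N\to\infty}\frac1N\,\theta_2(\beta(P;\phi^N))$$
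exists and is at most $h(\phi)$. Consequently
$$\Theta^{(2)}_{\lambda_1,\dots,\lambda_n}(\phi):=
\int\Theta^{(2)}(P;\phi)\,d\lambda(P)\le h(\phi).$$
\end{cor}

\begin{proof}
The measure $\lambda$ is invariant, so almost every orbit stays in $\Omega$.
The measurable functions $g_N(P)=\theta_2(\beta(P;\phi^N))$ satisfy
$$0\le g_{N+N'}\le g_N+g_{N'}\circ\phi^N\quad\mbox{and}\quad g_1\le K_1<\infty$$
almost everywhere. Kingman's theorem \cite{Kingman} states that for a
nonnegative subadditive sequence with $g_1$ integrable, $g_N/N$ converges
almost everywhere. The limit is at most $h(\phi)$ by Theorem \ref{main}.
\end{proof}

\noindent{\bf Remark 1:} If $P\in\Omega$ consists of fixed points, then
$\beta(P;\phi^N)=\beta(P;\phi)^N$. Theorem \ref{main} then gives Bowen's
inequality for these points, without blowing them up.

\bigskip
\noindent{\bf Remark 2:} Theorem \ref{main} fails for homeomorphisms. Rotate
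the circle of radius $\rho$ by a continuous angle which vanishes near
$\rho=1$ and tends to infinity as $\rho\to0$. This map has zero entropy. The
center and a nearby point give braids $\sigma_1^{2k}$ with $|k|$ arbitrarily
large, so $K_1=\infty$ for $n=2$.

\end{document}
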